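\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts,amscd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\bu{\underline{B}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\z{{\mathbb{Z}}}
\newcommand\obj{\operatorname{Obj}}
\newcommand\id{\operatorname{id}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\imm{Im}
\DeclareMathOperator\ke{Ker}
\DeclareMathOperator\cok{Coker}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\kar{Kar}

\begin{document}

\title{On objects without weights, weight complexes, and the representability of image functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
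\maketitle

\begin{abstract}
Let $\cu$ be a triangulated category with a weight structure. M.V. Bondarko proved that the weight complex $t(M)$ detects whether an object $M$ is without weights $m,\dots,n$, and that such an $M$ has a decomposition avoiding these weights if idempotents split in the heart (and is a retract of an object that has one in general). For infinite ranges of weights this gives the conservativity of $t$ up to degenerate objects.

We give a short proof of this theorem directly from the axioms. The morphisms of a weight Postnikov tower of $M$ have images in the category of functors on $\cu$. These images do not change along the range where $t(M)$ is split exact, and splitting one idempotent in the heart makes them representable. The representing object is the first term of the decomposition. One construction serves for finite and infinite ranges, and neither the triangulation nor the weight structure has to be extended to an idempotent completion.
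\end{abstract}

\tableofcontents

\section*{Introduction}

A weight structure $w$ on a triangulated category $\cu$ (see \cite{bws} and \cite{konk}) provides each object $M$ with a tower $\dots\to X_{k-1}\to X_k\to\dots\to M$ that resembles the skeletal filtration of a spectrum. Its layers form the {\it weight complex} $t(M)$, a complex over an additive category $\hw$ called the heart of $w$. The tower is far from unique. However, J. Wildeshaus observed in \cite{wild} that a triangle $X\to M\to Y$ with $X$ of weights less than $m$ and $Y$ of weights greater than $n\ge m$ is canonical whenever it exists. Such a triangle is said to {\it avoid} the weights $m,\dots,n$.

The main theorem of M.V. Bondarko's paper \cite{bkw} tells when it exists. If $\hw$ is Karoubian, this happens if and only if $\id_M$ {\it kills the weights} $m,\dots,n$, and if and only if $t(M)$ is homotopy equivalent to a complex that vanishes in degrees $-n,\dots,-m$. The range of weights may be infinite, and there is a version ``up to retracts'' for arbitrary $\cu$. In \cite{bkw} these assertions are distributed among Theorem 2.2.1(6--8), Proposition 2.3.1(3), Theorem 2.3.4, Proposition 3.1.3, and Corollary 3.1.5. We collect them in Theorem \ref{tmain} and Corollary \ref{ccons}. The statements are Bondarko's; our contribution is a simpler proof.

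Let us recall the earlier argument. It has four stages.
\begin{enumerate}
\item[(a)] The condition on $t(M)$ is converted into killing weights. This uses a comparison of seven definitions of that notion, and the fact that a chain map weakly homotopic to $t(g)$ comes from a morphism of towers \cite[Proposition 2.1.1, Remark 1.3.3(4)]{bkw}.
\item[(b)] For a finite range, an idempotent on $X_n$ is used to split a weight decomposition into two triangles. If only $\hw$ is Karoubian, this takes place in the idempotent completion of $\cu$, which is triangulated by a theorem of Balmer and Schlichting \cite{bashli}. One then has to descend to $\cu$.
\item[(c)] Infinite ranges are treated by comparing the triangles for all finite subranges. A theorem of Schn\"urer \cite{schnur} is used for the corresponding statement on complexes.
\item[(d)] An arbitrary $\cu$ is embedded into a category with a weight structure whose heart is Karoubian. Such an embedding exists by a theorem of Bondarko and Sosnilo \cite{bonspkar}.
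\end{enumerate}
The later accounts known to us also pass through these enlargements of $\cu$; see the proofs of \cite[Proposition 1.2.4]{bkwn} and \cite[Theorem 2.2.2]{bvos}.

We work instead with the functors
$$F_k=\imm\big(\cu(-,X_{k-1})\to\cu(-,X_k)\big).$$
A formula $\id=dh+jd$ for the term of $t(M)$ of weight $k$ shows in a few lines that $F_{k-1}\to F_k$ is injective, that $F_k\to F_{k+1}$ is surjective, and that $F_k$ is representable if the idempotent $jd$ splits. So over the whole range, finite or not, there is just one functor $F$, and the object representing it is the required $X$. If $jd$ does not split, $F\oplus F[1]$ is representable anyway. This replaces the constructions in stages (b)--(d), while stage (a) becomes a chain of five equivalent equations. The proof of Theorem \ref{tmain} uses none of the results just quoted, and it does not need the octahedral axiom.

Several ideas are borrowed. The $F_k$ are terms of a derived exact couple in the sense of Massey \cite{massey}. Bondarko studied images of this kind under the name of virtual $t$-truncations and related them to derived couples; see \cite[\S2.5]{bws} and \cite[\S2.4]{bger}. Taking the cone of an idempotent is a device of Thomason \cite{thom} that is also used in \cite{bkw}. The last step of our proof adapts the standard argument for products of projective classes (cf. \cite[Proposition 3.3]{christ}). The results of \cite{bkw} on detecting cohomology theories and on torsion pairs are separate from the theorem treated here; we neither use nor reprove them.

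The paper is organized as follows. In \S\ref{sold} we give the definitions and prove the elementary facts that we need. In \S\ref{smain} we prove the theorem. In \S\ref{sappl} we deduce the conservativity statements and the converse to the stable Hurewicz theorem.

\section{Notation and preliminaries on weight structures}\label{sold}

This section contains nothing essentially new; we include proofs so that the argument can be checked starting from the axioms.

In \S\ref{snot} we fix conventions. In \S\ref{sws} we discuss weight structures and towers. In \S\ref{swc} we discuss weight complexes and split exactness.

\subsection{Conventions}\label{snot}

Throughout, $\cu$ is a triangulated category and $\bu$ is an additive one. We write $X\perp Y$ if $\cu(X,Y)=0$, and similarly for classes of objects. If $X\to M\to Y\to X[1]$ is distinguished, we call $M$ an {\it extension} of $Y$ by $X$. A morphism and its shifts are denoted by the same letter. The word {\it exactness} refers to the long exact sequences obtained by applying $\cu(T,-)$ or $\cu(-,T)$ to a distinguished triangle. Recall that monomorphisms in $\cu$ split.

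An idempotent $e$ {\it splits} if $e=\iota\pi$ with $\pi\iota=\id$. The category $\bu$ is {\it Karoubian} if all its idempotents split. It is a full subcategory of its additive idempotent completion $\kar(\bu)$. We write $K(\bu)$ for the homotopy category of cohomological complexes over $\bu$.

We put $H_X=\cu(-,X)$, and $H_u:H_X\to H_Y$ is induced by $u:X\to Y$. Kernels, images, and cokernels of transformations between additive functors from $\cu^{op}$ to abelian groups are taken objectwise. By the Yoneda lemma, a surjection onto a direct summand of a representable functor splits. For a functor $F$ we set $F[s](T)=F(T[-s])$, so that $H_X[s]\cong H_{X[s]}$.

An {\it interval} is a non-empty, possibly infinite, set of consecutive integers.

\subsection{Weight structures and towers}\label{sws}

\begin{defi}\label{dws}
I. Consider classes $\cu_{w\le0},\cu_{w\ge0}\subset\obj\cu$, and put $\cu_{w\le k}=\cu_{w\le0}[k]$ and $\cu_{w\ge k}=\cu_{w\ge0}[k]$. They form a {\it weight structure} $w$ if the following hold for all $k\in\z$.

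(i) $\cu_{w\le k}$ and $\cu_{w\ge k}$ are closed under retracts in $\cu$.

(ii) $\cu_{w\le k}\subset\cu_{w\le k+1}$ and $\cu_{w\ge k+1}\subset\cu_{w\ge k}$.

(iii) $\cu_{w\le k}\perp\cu_{w\ge k+1}$.

(iv) Each object $M$ has a {\it $k$-weight decomposition}, that is, a distinguished triangle $X\to M\to Y\to X[1]$ with $X\in\cu_{w\le k}$ and $Y\in\cu_{w\ge k+1}$.

II. Put $\cu_{w=k}=\cu_{w\le k}\cap\cu_{w\ge k}$. The {\it heart} $\hw$ is the full subcategory of $\cu$ on $\cu_{w=0}$.

III. Borrowing a term from topology, we call a transformation $\xi:F\to G$ {\it $k$-connected} if $\xi(T)$ is surjective for all $T\in\cu_{w\le k}$ and injective for all $T\in\cu_{w\le k-1}$. A morphism $x$ is $k$-connected if $H_x$ is.
\end{defi}

From now on $\cu$ carries a fixed weight structure $w$. By axiom (i), $\hw$ is Karoubian whenever $\cu$ is.

\begin{pr}\label{pbw}
Let $k\in\z$ and $M\in\obj\cu$.
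\begin{enumerate}
\item\label{iort} $M\in\cu_{w\ge k+1}$ if and only if $\cu_{w\le k}\perp M$, and $M\in\cu_{w\le k}$ if and only if $M\perp\cu_{w\ge k+1}$. Hence these classes are closed under extensions and finite direct sums.

\item\label{iconn} A morphism $x:X\to M$ is $k$-connected if and only if $\co(x)\in\cu_{w\ge k+1}$.

\item\label{itow} For every $k$ let $a_k:X_k\to M$ be the first arrow of some $k$-weight decomposition. Then there are unique $i_k:X_{k-1}\to X_k$ with $a_ki_k=a_{k-1}$, and in the distinguished triangles
\begin{equation}\label{etow}
X_{k-1}\xrightarrow{i_k}X_k\xrightarrow{p_k}P_k\xrightarrow{\partial_k}X_{k-1}[1]
\end{equation}
we have $P_k\in\cu_{w=k}$.

\item\label{ifact} Every morphism from $X_k$ to an element of $\cu_{w\ge k}$ factors through $p_k$.
\end{enumerate}
\end{pr}

\begin{proof}
\ref{iort}. Necessity is axiom (iii). Conversely, either orthogonality condition makes one arrow of a $k$-weight decomposition $X\to M\to Y$ vanish. So $M$ is a retract of $Y$ or of $X$, respectively.

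\ref{iconn}. By exactness, $T\perp\co(x)$ if and only if $\cu(T,x)$ is surjective and $\cu(T[-1],x)$ is injective. Now apply assertion \ref{iort}.

\ref{itow}. By assertion \ref{iconn}, $\cu(T,a_k)$ is bijective for $T\in\cu_{w\le k-1}$. Hence $i_k$ exists and is unique, and it is $(k-1)$-connected since $a_{k-1}$ is. Thus $P_k\in\cu_{w\ge k}$. Being an extension of $X_{k-1}[1]$ by $X_k$, it also lies in $\cu_{w\le k}$.

\ref{ifact}. The composition of such a morphism with $i_k$ vanishes by axiom (iii).
\end{proof}

\subsection{On weight complexes and split exactness}\label{swc}

\begin{defi}\label{dwc}
1. The data of Proposition \ref{pbw}(\ref{itow}) form a {\it weight Postnikov tower} for $M$. Put $d_k=p_{k-1}\partial_k:P_k\to P_{k-1}[1]$. The {\it weight complex} $t(M)$ of the tower is the complex over $\hw$ with $P_k[-k]$ in degree $-k$ and with the differentials $d_k$.

2. A complex $A$ over $\bu$ is {\it split exact in degree $l$} if $\id_{A^l}=d^{l-1}h+jd^l$ for some $h:A^l\to A^{l-1}$ and $j:A^{l+1}\to A^l$.
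\end{defi}

\begin{rema}\label{rwh}
In \cite{bkw} the notation $u\backsim_I0$, for a chain map $u$ and an interval $I$, means that $u-dh-jd$ is a chain map vanishing in the degrees from $I$ for some families $h,j$ of degree $-1$. This is the same as the solvability of $u^l=dh^l+j^{l+1}d$ for each $l\in I$ separately. Indeed, given solutions, complete them so that $h^l=j^l$ unless both $l-1$ and $l$ lie in $I$. Then $dh^ld=dj^ld$ for all $l$, so $dh+jd$ is a chain map. In particular, $\id_A\backsim_I0$ says that $A$ is split exact in all degrees from $I$.
\end{rema}

The next lemma only serves to restate split exactness in terms of homotopy equivalence. It plays no part in the construction of decompositions.

\begin{lem}\label{lcomp}
Let $A$ be a complex over $\bu$ and let $I$ be an interval.

1. If $A$ is a $K(\bu)$-retract of a complex that vanishes in the degrees from $I$, then $A$ is split exact in these degrees.

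2. Let $A$ be split exact in the degrees from $I$. If $\bu$ is Karoubian or $I$ is infinite, then $A$ is $K(\bu)$-isomorphic to a complex that vanishes in these degrees.
\end{lem}

\begin{proof}
1. The identity of $A$ is homotopic to a map that vanishes in these degrees.

2. Put $S=I\cup(I-1)$. Composing the formulas $\id=dh+jd$ with $d$ on either side, we find $s^l$ with $d^ls^ld^l=d^l$ for all $l\in S$. Split the idempotent $s^ld^l$ as $\iota_l\pi_l$ through an object $D_l$ of $\kar(\bu)$. Let $D$ be the sum over $l\in S$ of the contractible complexes $D_l\xrightarrow{\id}D_l$ placed in degrees $l,l+1$. The pairs $(\iota_l,d^l\iota_l)$ and $(\pi_l,\pi_ls^l)$ define chain maps $D\to A\to D$ whose composition is unitriangular in each degree. Hence $A\cong D\oplus A'$, where $A'=A/D$. For $l\in S$ the differential $d^l=d^l\iota_l\pi_l$ factors through $D$, so it induces zero on $A'$. Since the summand $A'$ is also split exact in the degrees from $I$, it vanishes in these degrees. This finishes the proof if $\bu$ is Karoubian or $I=\z$.

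If $I$ is a half-line, the only term of $A'$ that may lie outside $\bu$ is the one in the degree $c$ adjacent to $I$. Write $A^c=A'^c\oplus Q$ and apply the Eilenberg swindle (cf. \cite[\S3]{schnur}). That is, add to $A'$ whichever of the contractible complexes
$$\dots\to A^c\to A^c\to Q,\qquad Q\to A^c\to A^c\to\dots$$
vanishes in the degrees from $I$. Here $Q$ is in degree $c$, and the differentials are alternately the identity on $Q$ and on $A'^c$ (and zero on the other summand). All terms of the sum are isomorphic to objects of $\bu$.
\end{proof}

\section{On objects without weights and image functors}\label{smain}

In \S\ref{skill} we define killing weights and express the killing of one weight by an equation. In \S\ref{sim} we study the functors $F_k$. In \S\ref{sthm} we state and prove the theorem.

We fix an object $M$ and an arbitrary weight Postnikov tower for it, with the notation of \S\ref{sold}. Primes refer to a tower for a second object $M'$.

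\subsection{Morphisms that kill weights: a criterion}\label{skill}

\begin{defi}\label{dkw}
Let $m\le n$ be integers and let $J$ be an interval.

1. A morphism $g:M\to M'$ {\it kills the weights} $m,\dots,n$ if $vgu=0$ for all $u:U\to M$ and $v:M'\to V$ with $U\in\cu_{w\le n}$ and $V\in\cu_{w\ge m}$.

2. $M$ is {\it without weights} $m,\dots,n$ if $\id_M$ kills them.

3. A {\it decomposition of $M$ avoiding $J$} is a distinguished triangle $X\to M\to Y\to X[1]$ such that $X\in\cu_{w\le k-1}$ and $Y\in\cu_{w\ge k+1}$ for every $k\in J$.
\end{defi}

\begin{rema}\label{rkw}
1. A morphism $g$ kills the weights $m,\dots,n$ if and only if $ga_n$ factors through $a'_{m-1}$. Indeed, each $u$ as above factors through $a_n$, and each $v$ satisfies $va'_{m-1}=0$. For the converse, take $u=a_n$ and let $v$ be the morphism $M'\to\co(a'_{m-1})$. So our definition agrees with \cite[Definition 2.1.2]{bkw}.

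2. Consequently, if $g$ kills the weights $m,\dots,n$ and $g':M'\to M''$ kills the weights $m',\dots,m-1$, then $g'g$ kills the weights $m',\dots,n$.

3. Decompositions avoiding $J$ are unique and functorial \cite[Proposition 1.7]{wild}. To see this, take such decompositions $X\to M\to Y$ and $X'\to M'\to Y'$, and $k\in J$. Since $X'\to M'$ is $k$-connected, any $g:M\to M'$ is compatible with exactly one morphism $X\to X'$. This pair extends to a morphism of triangles, and it does so uniquely because $X[1]\perp Y'$.
\end{rema}

\begin{pr}\label{pkill}
Let $g:M\to M'$, $\phi:X_k\to X'_k$, and $f:P_k\to P'_k$ satisfy $a'_k\phi=ga_k$ and $p'_k\phi=fp_k$ (as the components of a morphism of towers do). Then $g$ kills the weight $k$ if and only if $f=d'_{k+1}h+jd_k$ for some $h:P_k\to P'_{k+1}[-1]$ and $j:P_{k-1}[1]\to P'_k$.
\end{pr}

\begin{proof}
By Remark \ref{rkw}(1), $g$ kills the weight $k$ if and only if the first of the following equations has a solution $z:X_k\to X'_{k-1}$. We claim that each of them is solvable (in the unknowns $z,h,j$) if and only if the next one is.
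\begin{gather}
a'_k(\phi-i'_kz)=0,\label{e1}\\
i'_{k+1}(\phi-i'_kz)=0,\label{e2}\\
\phi-i'_kz=\partial'_{k+1}hp_k,\label{e3}\\
(f-d'_{k+1}h)p_k=0,\label{e4}\\
f-d'_{k+1}h=jp_{k-1}\partial_k.\label{e5}
\end{gather}
Equations (\ref{e1}) and (\ref{e2}) are equivalent because $\cu(X_k,a'_{k+1})$ is injective. By exactness, (\ref{e2}) says that $\phi-i'_kz=\partial'_{k+1}r$ for some $r:X_k\to P'_{k+1}[-1]$, and every such $r$ has the form $hp_k$ by Proposition \ref{pbw}(\ref{ifact}). Next, (\ref{e3}) can be solved for $z$ if and only if $p'_k(\phi-\partial'_{k+1}hp_k)=0$, which is (\ref{e4}). Finally, (\ref{e4}) says that $f-d'_{k+1}h=v\partial_k$ for some $v:X_{k-1}[1]\to P'_k$, and every such $v$ has the form $jp_{k-1}$, again by Proposition \ref{pbw}(\ref{ifact}).
\end{proof}

\subsection{The image functors of a tower}\label{sim}

Let $F_k\subset H_{X_k}$ be the image of $H_{i_k}$. Composition with $i_{k+1}$ and with $a_k$ gives transformations
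$$\rho_k:F_k\to F_{k+1},\qquad \xi_k:F_k\to H_M,\qquad\text{with }\ \xi_{k+1}\rho_k=\xi_k.$$
The following proposition is the core of the proof.

\begin{pr}\label{pim}
Assume that $\id_{P_k}=d_{k+1}h+jd_k$ for some $h$ and $j$.
\begin{enumerate}
\item\label{irho} $\rho_k$ is surjective and $\rho_{k-1}$ is injective.
\item\label{ixi} $\xi_k$ is $k$-connected.
\item\label{irep} $F_k$ is representable if $\hw$ is Karoubian.
\item\label{irep2} $F_k\oplus F_k[1]$ is always representable.
\end{enumerate}
\end{pr}

\begin{proof}
Put $q=jp_{k-1}:X_{k-1}\to P_k[-1]$. Since $\partial_kd_{k+1}=0$, composing the given formula with $\partial_k$ yields
$$\partial_kq\partial_k=\partial_k.$$
Thus $\eps=\partial_kq$ and $e=q\partial_k=jd_k$ are idempotent endomorphisms of $X_{k-1}$ and $P_k[-1]$, respectively, and
\begin{equation}\label{eker}
\ke H_{i_k}=\imm H_{\partial_k}=\imm H_\eps.
\end{equation}

\ref{irho}. Apply the proof of Proposition \ref{pkill} with $g$, $\phi$, and $f$ the identities. Equation (\ref{e2}) becomes $i_{k+1}=i_{k+1}i_kz$, so $\rho_k$ is surjective. Next, $\eps$ is the identity on $\ke H_{i_k}$ by (\ref{eker}), and it is zero on $F_{k-1}$ since $p_{k-1}i_{k-1}=0$. Hence $\ke\rho_{k-1}=F_{k-1}\cap\ke H_{i_k}=0$.

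\ref{ixi}. For $T\in\cu_{w\le k-1}$ the map $\xi_k(T)$ is a restriction of the injective map $\cu(T,a_k)$. For $T\in\cu_{w\le k}$ any morphism $T\to M$ factors through $a_k=a_ki_kz$, so $\xi_k(T)$ is surjective.

\ref{irep}. Since $P_k[-1]$ is a shift of an object of $\hw$, we can write $e=\iota\pi$ with $\pi\iota=\id$. Then $\gamma=\partial_k\iota$ has the left inverse $\pi q$, so $\co(\gamma)$ represents $\cok H_\gamma$. Since $\partial_k=\partial_ke=\gamma\pi$, we have $\imm H_\gamma=\imm H_{\partial_k}$. By (\ref{eker}), $\cok H_\gamma\cong F_k$.

\ref{irep2}. As $\eps$ is idempotent, (\ref{eker}) gives $F_k\cong\cok H_\eps\cong\ke H_\eps$, and this is a direct summand of $H_{X_{k-1}}$. So there is an exact sequence
$$0\to F_k\to H_{\co(\eps)}\to F_k[1]\to0,$$
and it splits by the Yoneda lemma.
\end{proof}

\subsection{The main theorem}\label{sthm}

\begin{theo}[Bondarko]\label{tmain}
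Let $J$ be an interval, finite or infinite.

I. The following conditions are equivalent.
\begin{enumerate}
\item\label{c1} $t(M)$ is split exact in degree $-k$ for every $k\in J$.
\item\label{c2} $M$ is without weight $k$ for every $k\in J$.
\item\label{c3} $M$ is without weights $m,\dots,n$ for all $m\le n$ in $J$.
\item\label{c4} $M$ is a retract of an object that has a decomposition avoiding $J$.
\end{enumerate}

II. If $\hw$ is Karoubian (in particular, if $\cu$ is), they hold if and only if $M$ itself has a decomposition avoiding $J$.

III. If $J$ is unbounded above (resp. below), they hold if and only if $M\oplus M[-1]$ (resp. $M\oplus M[1]$) has a decomposition avoiding $J$.

IV. If $\hw$ is Karoubian or $J$ is infinite, they hold if and only if $t(M)$ is $K(\hw)$-isomorphic to (equivalently, is a $K(\hw)$-retract of) a complex that vanishes in degree $-k$ for every $k\in J$.
\end{theo}

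\begin{proof}
Conditions \ref{c1} and \ref{c2} are equivalent by Proposition \ref{pkill}, and conditions \ref{c2} and \ref{c3} by Remark \ref{rkw}(2). Assertion IV is Lemma \ref{lcomp} applied to condition \ref{c1}.

Suppose that $X\to N\to Y$ avoids $J$, and let $m\le n$ lie in $J$. Any morphism from $\cu_{w\le n}$ to $N$ factors through $X$, and $X\perp\cu_{w\ge m}$. So $N$ and its retracts are without weights $m,\dots,n$. Thus condition \ref{c4} implies condition \ref{c3}; this also gives the ``if'' parts of II and III.

It remains to construct the decompositions, assuming conditions \ref{c1}--\ref{c3}. If both $k$ and $k+1$ lie in $J$, then $\rho_k$ is an isomorphism by Proposition \ref{pim}(\ref{irho}). So we can identify all the $\xi_k$ for $k\in J$ with a single transformation $\xi:F\to H_M$. By the definition of $F_k$ and Proposition \ref{pim}(\ref{ixi}), for every $k\in J$ it has the following property:
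\begin{itemize}
\item[$(*_k)$] the transformation is $k$-connected, and its source is a quotient of $H_W$ for some $W\in\cu_{w\le k-1}$.
\end{itemize}
Now let $x:X\to N$ be any morphism such that $H_x$ satisfies $(*_k)$ for all $k\in J$. Then $X\to N\to\co(x)$ is a decomposition avoiding $J$. Indeed, $\co(x)\in\cu_{w\ge k+1}$ by Proposition \ref{pbw}(\ref{iconn}), and $X\in\cu_{w\le k-1}$ because the Yoneda lemma makes $X$ a retract of $W$.

If $\hw$ is Karoubian, $F$ is representable by Proposition \ref{pim}(\ref{irep}). So $\xi$ has the form $H_x$, which proves II.

To prove III, put $s=-1$ (resp. $s=1$), so that $J\subset J+s$. The transformation $\xi[s]$ satisfies $(*_k)$ for $k\in J+s$. Hence
$$\xi\oplus\xi[s]:F\oplus F[s]\to H_{M\oplus M[s]}$$
satisfies $(*_k)$ for all $k\in J$. Its source is a shift of $F\oplus F[1]$, so it is representable by Proposition \ref{pim}(\ref{irep2}). This proves III, and with it condition \ref{c4} for infinite $J$.

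Finally, we verify condition \ref{c4} for a finite $J=[m,n]$ and arbitrary $\hw$. By Remark \ref{rkw}(1), $a_n=a_{m-1}z$ for some $z$. Complete $a_n$ to the upper row of the following diagram, complete $z\delta$ to the lower row, and choose $\sigma$ so as to get a morphism of distinguished triangles:
$$\begin{CD}
Y[-1]@>{\delta}>>X_n@>{a_n}>>M@>>>Y\\
@| @VV{z}V @VV{\sigma}V @|\\
Y[-1]@>{z\delta}>>X_{m-1}@>>>N@>>>Y
\end{CD}$$
The lower row gives a decomposition of $N$ avoiding $J$. If $\sigma u=0$ for some $u:T\to M$, exactness gives first $u=a_nu'$ and then $zu'=z\delta u''$. Hence $u=a_{m-1}zu'=a_n\delta u''=0$. So $\sigma$ is a monomorphism, and $M$ is a retract of $N$.
\end{proof}

\begin{rema}\label{rmain}
1. The proof of II only needs the idempotent $jd_k$ to split for one $k\in J$. Some assumption of this kind is necessary; see the examples in \cite[\S3.2]{bkw}.

2. Stupid truncations define a weight structure on $K(\hw)$, for which every complex is a weight complex of itself (up to the signs of the differentials). Condition \ref{c1} is then the same for $M$ and for $t(M)$. So $M$ is without weights $m,\dots,n$ if and only if $t(M)$ is; this is how the theorem is phrased in the abstract of \cite{bkw}.

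3. Let $\cu$ be a full triangulated subcategory of a category $\cu'$ with a weight structure that extends $w$ and has Karoubian heart. Our tower is also a tower in $\cu'$, and condition \ref{c1} does not change. By II, the conditions of the theorem hold if and only if $M$ has a decomposition avoiding $J$ in $\cu'$. This accounts for the items of \cite[Corollary 3.1.5]{bkw} that are stated in terms of such a $\cu'$.

4. Proposition \ref{pkill} and Remarks \ref{rwh} and \ref{rkw}(2) also give the statements on morphisms in \cite[Proposition 2.3.1]{bkw}.
\end{rema}

\section{On conservativity and an application to spectra}\label{sappl}

We now spell out the case of infinite $J$. In \S\ref{scons} we recover Theorem 2.3.4 of \cite{bkw}, and in \S\ref{ssh} the converse to the stable Hurewicz theorem from Proposition 2.4.3 of that paper. Here we quote some standard properties of $t$; they serve only to translate Theorem \ref{tmain}.

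\subsection{Degenerate objects and the weight complex functor}\label{scons}

\begin{defi}
The elements of $\bigcap_k\cu_{w\le k}$ are {\it right degenerate}, and those of $\bigcap_k\cu_{w\ge k}$ are {\it left degenerate}. An object $M$ is {\it $w$-degenerate} if $t(M)$ is contractible.
\end{defi}

Let $K_w(\hw)$ be the quotient of $K(\hw)$ by the chain maps of the form $dh+jd$. For part \ref{ig} of the next corollary we need the following facts from \cite[Proposition 1.3.4(3,4,6,9)]{bwcp} (originally \cite[\S3]{bws}). Weight complexes define a functor $t:\cu\to K_w(\hw)$. The projection $K(\hw)\to K_w(\hw)$ is conservative. For suitable towers, $t(g)$ lifts to a $K(\hw)$-morphism whose cone is $t(\co(g))$.

\begin{coro}\label{ccons}
\begin{enumerate}
\item\label{idg} $M$ is $w$-degenerate if and only if it is a retract of an extension of a left degenerate object by a right degenerate one.

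\item\label{ihalf} $t(M)$ is homotopy equivalent to a complex concentrated in degrees $\ge0$ (resp. $\le0$) if and only if $M$ is a retract of an extension of a left degenerate object by an element of $\cu_{w\le0}$ (resp. of an element of $\cu_{w\ge0}$ by a right degenerate object).

\item\label{iwhich} If $\hw$ is Karoubian, $M$ itself is such an extension. In general one can take $M\oplus M[\pm1]$ in assertion \ref{idg}, and $M\oplus M[-1]$ (resp. $M\oplus M[1]$) in assertion \ref{ihalf}.

\item\label{inondeg} If all left (resp. right) degenerate objects are zero, then the $w$-degenerate objects are exactly the right (resp. left) degenerate ones.

\item\label{ig} For a morphism $g$, $t(g)$ is invertible if and only if $\co(g)$ is $w$-degenerate. In particular, $t$ is conservative if all left and all right degenerate objects are zero.
\end{enumerate}
\end{coro}

\begin{proof}
Assertions \ref{idg}--\ref{iwhich} are Theorem \ref{tmain} for $J=\z$, $J=[1,+\infty)$, and $J=(-\infty,-1]$. Assertion \ref{inondeg} follows from assertion \ref{idg}, since both classes of degenerate objects are closed under retracts. By the facts quoted above, $t(g)$ is invertible if and only if $t(\co(g))$ is zero in $K(\hw)$. Together with assertion \ref{inondeg} this gives assertion \ref{ig}.
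\end{proof}

\subsection{The case of the stable homotopy category}\label{ssh}

The stable homotopy category $SH$ has a {\it spherical} weight structure, for which $SH_{w\ge0}$ consists of the connective spectra. Its heart is equivalent to the category of free abelian groups, and the homology of $t(M)$ in degree $-k$ is the singular homology $H_k(M,\z)$; see \cite[\S4.2]{bwcp}. A spectrum is {\it acyclic} if all its singular homology vanishes.

\begin{coro}
A spectrum $M$ satisfies $H_k(M,\z)=0$ for all $k<0$ if and only if it is an extension of a connective spectrum by an acyclic one.
\end{coro}

\begin{proof}
The ``if'' part follows from the long exact homology sequence. Conversely, suppose that $t(M)$ is exact in all positive degrees. Since subgroups of free abelian groups are free, it is split exact in these degrees. Theorem \ref{tmain}(II) for $J=(-\infty,-1]$ gives a triangle $X\to M\to Y$ with $Y$ connective and $X$ right degenerate. The constant tower shows that the zero complex is a weight complex for $X$, so $X$ is acyclic.
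\end{proof}

\end{document}
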